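\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bhs}{Bj\"orklund--Hartnick--Stulemeijer Density Theorem}
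\newtheorem*{mt}{Main Theorem}
\newtheorem*{ct}{Covolume Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Borel density for recurrent approximate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Approximate lattices, Borel density, stationary measures, covolume}
\subjclass[2020]{Primary: 22D40; Secondary: 22E40, 20G25, 60B15}

\begin{abstract}
We prove the density theorems of Borel and Dani--Shalom for discrete approximate subgroups whose hull carries a non-trivial stationary measure for a single random walk. If the walk is admissible, and either the walk is symmetric or the ambient group is unimodular, we show that the approximate subgroup has finite covolume. Consequently the approximate lattices of Bj\"orklund--Hartnick and those of Hrushovski are the same, in every locally compact second countable group. In real semisimple groups we obtain Borel density for every Zariski dense walk with finite first moment. An example shows that the moment condition cannot be dropped.
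\end{abstract}

\maketitle

\section{Introduction}

Lattices are Zariski dense in two basic classes of algebraic groups over local fields: semisimple groups without compact factors, by Borel \cite{Borel}, and split solvable groups, by Dani \cite{Dani} and Shalom \cite{Shalom}. Both results were carried over to approximate subgroups in \cite{BHS}.

\begin{bhs}
Let ${\bf G}$ be a connected linear algebraic group over a local field $k$ and let $G={\bf G}(k)$. Suppose that
\begin{equation}\tag{$*$}\label{star}
{\bf G}\text{ is semisimple and $G$ has no compact factors,\quad or\quad ${\bf G}$ is solvable and $k$-split.}
\end{equation}
Then strong approximate lattices and uniform approximate lattices in $G$ are Zariski dense.
\end{bhs}

This article asks how far the hypothesis on the approximate subgroup can be weakened. Let $\Lambda$ be a discrete approximate subgroup of a locally compact second countable (lcsc) group $G$, and let $\Omega_\Lambda$ be its hull (see Section \ref{SecHull}). Given a probability measure $\mu$ on $G$, we call $\Lambda$ \emph{$\mu$-recurrent} if $\Omega_\Lambda\setminus\{\emptyset\}$ carries a $\mu$-stationary probability measure. The measure $\mu$ is \emph{admissible} if it is absolutely continuous and its support generates $G$ as a semigroup. In the terminology of \cite{BH,BHS}, $\Lambda$ is an \emph{approximate lattice} if it is $\mu$-recurrent for every admissible $\mu$, and a \emph{weak approximate lattice} if it is $\mu$-recurrent for some admissible $\mu$.

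Hrushovski \cite{Hr} later proposed another definition: $\Lambda$ has \emph{finite covolume} if $\Lambda\cF=G$ for a Borel set $\cF$ of finite left Haar measure. He proved Borel density under this assumption \cite[App.~A]{Hr}; see also \cite{M3}. By \cite{Hr} and work of Machado \cite{M1},
\[
\text{strong or uniform}\ \Rightarrow\ \text{finite covolume}\ \Rightarrow\ \text{approximate lattice}\ \Rightarrow\ \text{weak approximate lattice},
\]
and the first implication is strict. Our result needs only one measure $\mu$. In real semisimple groups this measure may be singular, for instance finitely supported. As usual, a measure $\mu$ on a real linear group has \emph{finite first moment} if $\log\max(\|g\|,\|g^{-1}\|)$ is $\mu$-integrable.

\begin{mt}
Let ${\bf G}$ be a connected linear algebraic group over a local field $k$ satisfying \eqref{star}. Let $\Lambda\subset G={\bf G}(k)$ be a discrete approximate subgroup which is $\mu$-recurrent for some probability measure $\mu$ of one of the following two kinds.
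\begin{enumerate}[(a)]
\item $\mu$ is admissible, and either $\mu$ is symmetric or $G$ is unimodular.
\item $k=\bR$, ${\bf G}$ is semisimple, $\mu$ has finite first moment, and $\supp\mu$ generates a Zariski dense subgroup.
\end{enumerate}
Then $\Lambda$ is Zariski dense. In particular, all approximate lattices in $G$ are Zariski dense, and so are all weak approximate lattices if ${\bf G}$ is semisimple.
\end{mt}

For split solvable groups this answers a question raised in \cite[Sec.~5.2]{BHS}. Behind case (a) is the following theorem, which involves no algebraic structure.

\begin{ct}
For a discrete approximate subgroup $\Lambda$ of a lcsc group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ has finite covolume.
\item $\Lambda$ is $\mu$-recurrent for every probability measure $\mu$ on $G$.
\item $\Lambda$ is an approximate lattice.
\item $\Lambda$ is $\mu$-recurrent for some symmetric admissible $\mu$.
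\item $G$ is unimodular and $\Lambda$ is a weak approximate lattice.
\end{enumerate}
If $G={\bf G}(\bR)$ has no compact factors and ${\bf G}$ is connected and semisimple, they are also equivalent to:
\begin{enumerate}
\item[(vi)] $\Lambda$ is $\mu$-recurrent for some $\mu$ with finite first moment whose support generates a dense subsemigroup of $G$.
\end{enumerate}
\end{ct}

The implication (i)$\Rightarrow$(iii) is due to Machado. In the other direction he showed that an approximate lattice is contained in an approximate subgroup of finite covolume in the closure of its commensurator, without deciding whether the two are commensurable \cite[Thm.~1.1]{M1}. The Covolume Theorem gives the full converse. Hence the arithmeticity and structure theorems of \cite{Hr,M2} apply to all approximate lattices in the sense of \cite{BH}, and to all weak approximate lattices in unimodular groups.

The hypotheses on $\mu$ in the Main Theorem cannot be removed. The $(ax+b)$-group shows that (a) fails for non-symmetric measures on non-unimodular groups (Example \ref{ExAffine}). The next result shows that neither absolute continuity in (a) nor the moment condition in (b) and (vi) can be omitted, even for subgroups.

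\begin{theorem}\label{Counter}
There exist a symmetric probability measure $\mu$ on $G=\SL_2(\bR)\times\SL_2(\bR)$ whose support generates a dense subgroup, and a $\mu$-recurrent discrete subgroup $\Gamma<G$ which is not Zariski dense.
\end{theorem}

The proof of the Covolume Theorem starts from the unimodularity argument of \cite[Sec.~5]{BH} and \cite[App.~B]{BHS}. A stationary random element $P$ of the hull has an intensity whose density is harmonic, and right translation by $\Lambda$ changes this density in a controlled way. We add two observations. By martingale convergence, the density is almost constant near the position of the walk at large times. By recurrence, this position can often be moved back into a fixed compact set by an element of $\Lambda^2$. Together they give a lower bound for the intensity of $P\Lambda^4$ on all of $G$, and this bounds the covolume.

For subgroups, case (b) follows from the theorem of Eskin and Lindenstrauss \cite{EL}, which extends the classification of stationary measures by Benoist and Quint \cite{BQ3}. A hull is not a homogeneous space, so our task is to embed $\Lambda$, up to commensurability, into a discrete subgroup of a larger Lie group. We do this with Hrushovski's quasi-models. The possible obstruction is an infinite abelian normal subgroup, which we exclude using recurrence.

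Section \ref{SecHull} reformulates recurrence as a tightness condition. In Section \ref{SecCovol} we prove the equivalence of (i)--(v). Section \ref{SecMain} contains the proof of the Main Theorem and treats (vi). The counterexamples are in Section \ref{SecExamples}.

Topological terms refer to the locally compact topology unless the Zariski topology is named. We write $m$ for a left Haar measure on $G$ and $\Delta$ for the modular function, so that $m(Ag)=\Delta(g)m(A)$. The convolution powers of $\mu$ are denoted by $\mu^n$, and its image under inversion by $\check\mu$.

\section{Recurrent approximate subgroups and their hulls}\label{SecHull}

\subsection{Approximate subgroups}
An \emph{approximate subgroup} of a group $G$ is a symmetric subset $\Lambda\ni e$ with $\Lambda^2\subset F\Lambda$ for some finite $F\subset G$. Every power $\Lambda^n$ is then covered by finitely many left translates of $\Lambda$, and by finitely many right translates. Two sets are \emph{commensurable} if each is covered by finitely many left translates of the other. If $G$ is lcsc, we call $\Lambda$ \emph{discrete} if it meets every compact set in a finite set. All powers of $\Lambda$ then have this property. The following fact is standard.

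\begin{lemma}\label{Intersect}
If an approximate subgroup $\Lambda$ is covered by finitely many left cosets of a subgroup $H$, then $\Lambda^2\cap H$ is an approximate subgroup commensurable with $\Lambda$.
\end{lemma}
\begin{proof}
For $g,g'\in G$ and $x\in g\Lambda\cap g'H$ we have $g\Lambda\cap g'H\subset x(\Lambda^2\cap H)$. Both $\Lambda$ and $\Lambda^4\cap H$ are covered by finitely many sets of the form $g\Lambda\cap g'H$.
\end{proof}

\subsection{Hulls}
The closed subsets of a lcsc group $G$ form a compact metrizable $G$-space under the Chabauty--Fell topology and left translation. If $P_i\to P$, then every point of $P$ is a limit of points $p_i\in P_i$. For compact $K\subset G$ the set $\{P\mid P\cap K\neq\emptyset\}$ is compact. The \emph{hull} $\Omega_\Lambda$ of a discrete approximate subgroup $\Lambda$ is the closure of $\{g\Lambda\mid g\in G\}$; see \cite[Sec.~2]{BHS}. Since $\Lambda^2$ is closed,
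\begin{equation}\label{Diff}
P^{-1}P\subset\Lambda^2\qquad\text{for all }P\in\Omega_\Lambda .
\end{equation}
In particular, for $p\in P\in\Omega_\Lambda$, $s\in G$ and $E\subset G$,
\begin{equation}\label{Return}
sP\cap E\neq\emptyset\quad\Longrightarrow\quad sp\in E\Lambda^2 .
\end{equation}

\subsection{A tightness criterion}
We use the usual averaging principle. If $G$ acts continuously on a lcsc space $X$ and $\beta$ is a probability measure on $X$ such that $(\mu^n*\beta)_{n\geq1}$ is tight, then every limit point of the Ces\`aro averages of this sequence is a $\mu$-stationary probability measure.

\begin{lemma}[Tightness]\label{Tight}
A discrete approximate subgroup $\Lambda$ is $\mu$-recurrent if and only if there is a probability measure $\beta$ on $G$ with the following property: for every $\eps>0$ there is a compact set $K\subset G$ such that $(\mu^n*\beta)(K\Lambda)\geq1-\eps$ for all $n\geq 1$.
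\end{lemma}
\begin{proof}
The equivariant map $g\mapsto g\Lambda$ sends $K\Lambda$ into the compact subset $\{P\mid P\cap K\neq\emptyset\}$ of $\Omega_\Lambda\setminus\{\emptyset\}$. So the condition is sufficient by averaging.

Conversely, let $P$ be a random non-empty element of $\Omega_\Lambda$ with stationary law. Select $p\in P$ measurably and let $\beta$ be the law of $p$. Choose a compact set $K_0$ which meets $P$ with probability at least $1-\eps$. If $s$ has law $\mu^n$ and is independent of $P$, then $sP$ has the same law as $P$. Hence $(\mu^n*\beta)(K_0\Lambda^2)\geq1-\eps$ by \eqref{Return}, and $K_0\Lambda^2\subset K_0F\Lambda$ for a finite set $F$.
\end{proof}

\begin{corollary}\label{Transfer}
Let $\Lambda$ be $\mu$-recurrent. Then every approximate subgroup commensurable with $\Lambda$ is $\mu$-recurrent. If $\Lambda\subset FH$ with $F$ finite and $H$ a closed subgroup, then $G/H$ carries a $\mu$-stationary probability measure.\qed
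\end{corollary}

\section{Recurrence and covolume}\label{SecCovol}

In this section $G$ is a lcsc group and $\Lambda\subset G$ is a discrete approximate subgroup. A Borel set $B\subset G$ is an \emph{$n$-packing} if $B^{-1}B\cap\Lambda^n\subset\{e\}$. Small identity neighbourhoods are $n$-packings, and so are left translates of $n$-packings.

\subsection{Approximate subgroups of finite covolume}
We begin with the easy direction. The arguments of this subsection are close to those in \cite[App.~A]{Hr} and \cite{M1}.

\begin{proposition}\label{Easy}
Assume that $\Lambda$ has finite covolume.
\begin{enumerate}[(i)]
\item $G$ is unimodular.
\item $\Lambda$ is $\mu$-recurrent for every probability measure $\mu$.
\item If $\Lambda\subset HF$ with $H$ a closed subgroup and $F$ finite, then $G/H$ carries a $G$-invariant probability measure.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G=\Lambda\cF_0$ with $m(\cF_0)<\infty$, and let $V$ be a compact symmetric identity neighbourhood which is a $2$-packing.

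(i) For $g\in G$ the sets $\lambda^{-1}Vg$, $\lambda\in\Lambda$, are disjoint. Hence
\[
\Delta(g)m(V)\leq\sum_{\lambda\in\Lambda}m(Vg\cap\lambda\cF_0)=\sum_{\lambda\in\Lambda}m(\lambda^{-1}Vg\cap\cF_0)\leq m(\cF_0).
\]
So $\Delta$ is bounded, hence trivial.

(ii) By (i) the set $\cF:=\cF_0^{-1}$ has finite measure, and $G=\cF\Lambda$. For $s\in G$ the sets $sV\lambda^{-1}$, $\lambda\in\Lambda$, are disjoint. Thus for every Borel set $C\subset G$,
\begin{equation}\label{Fold}
m(sV\cap C\Lambda)\leq\sum_{\lambda\in\Lambda}m(sV\lambda^{-1}\cap C)\leq m(C).
\end{equation}
In particular $m(sV\setminus K\Lambda)\leq m(\cF\setminus K)$ for all $s$ and all compact $K$. So Lemma \ref{Tight} applies with $\beta=m|_V/m(V)$.

(iii) Let $\pi:G\to G/H$ be the projection. If $A\subset G$ is Borel and $AH=A$, then $A\subset(\cF\cap A\Lambda)\Lambda\subset(\cF\cap AF)\Lambda$. So \eqref{Fold} gives $m(sV\cap A)\leq\sum_{f\in F}m(\cF f^{-1}\cap A)$. Thus the measures $\pi_*(m|_{sV})$, $s\in G$, are all dominated by one finite measure. Their least upper bound is finite and non-zero. It is invariant because $G$ permutes the family.
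\end{proof}

\subsection{A lower bound for the intensity}
Let $\nu$ be a $\mu$-stationary probability measure on $\Omega_\Lambda\setminus\{\emptyset\}$. For $j\geq0$ define a Borel measure on $G$ by
\[
\eta_j(A):=\int|P\Lambda^j\cap A|\,d\nu(P),\qquad\text{where }\Lambda^0=\{e\}.
\]
We call $\eta_0$ the \emph{intensity} of $\nu$. By \eqref{Diff} we have $\eta_j(K)\leq|\Lambda^{2j+2}\cap K^{-1}K|$, so $\eta_j$ is a Radon measure. Stationarity of $\nu$ gives $\mu*\eta_j=\eta_j$. In particular, $\eta_0$ is absolutely continuous whenever $\mu$ is.

Assume that $\eta_0$ is absolutely continuous. Since $\eta_j(A)\leq\sum_{\lambda\in\Lambda^j}\eta_0(A\lambda^{-1})$, we can write $\eta_j=u_jm$ with $u_j:G\to[0,\infty)$ Borel, and
\begin{equation}\label{Harm}
u_j(g)=\int u_j(s^{-1}g)\,d\mu(s)\qquad\text{for almost every }g.
\end{equation}
For $\lambda\in\Lambda^2$ we have $P\subset P\Lambda^2\lambda^{-1}\subset P\Lambda^4$, hence $\eta_0(A)\leq\eta_2(A\lambda)\leq\eta_4(A)$. As $\Lambda^2$ is countable, almost every $g$ satisfies
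\begin{equation}\label{Sandwich}
u_0(g)\leq\Delta(\lambda)\,u_2(g\lambda)\leq u_4(g)\qquad\text{for all }\lambda\in\Lambda^2.
\end{equation}

\begin{proposition}\label{Key}
Assume that $\supp\mu$ generates a dense subsemigroup of $G$, that $\mu$ is symmetric or $G$ is unimodular, and that $\eta_0$ is absolutely continuous. Then $\eta_4\geq c\,m$ for some $c>0$.
\end{proposition}
\begin{proof}
Let $P$ be a random set with law $\nu$. Almost surely $P$ is non-empty and avoids $\{u_0=0\}$. Hence there are $\delta>0$ and a relatively compact Borel set $E$ with
\begin{equation}\label{ChoiceE}
\delta\leq u_0\leq\delta^{-1}\ \text{ on }E\qquad\text{and}\qquad\bP(P\cap E\neq\emptyset)>9/10.
\end{equation}
We show that $D:=\{u_4<\delta/2\}$ is a null set. Suppose that $m(D)>0$.

\emph{Step 1: Shrinking $E$.} The probability measure $\theta:=\sum_{j\geq1}2^{-j}\check\mu^{j}$ has full support. We claim that $\psi(g):=\theta(\{t\mid tg\in D\})$ is positive almost everywhere. Let $N\subset G$ and $D_0\subset D$ be compact sets of positive measure. The function $t\mapsto m(tN\cap D_0)$ is continuous and not identically zero, so
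\[
\int_N\psi\,dm\geq\int m(tN\cap D_0)\,d\theta(t)>0.
\]
This proves the claim, and so $P$ avoids $\{\psi=0\}$ almost surely. We may therefore shrink $E$, keeping \eqref{ChoiceE} and the value of $\delta$, so that $\psi\geq\delta'$ on $E$ for some $\delta'>0$. Note that $m(E)>0$, since $\eta_0(E)>0$.

\emph{Step 2: Recurrence of the reflected walk.} Put $G_1:=\{\Delta\leq1\}$. Under either hypothesis, $\mu^n(G_1)\geq1/2$. Let $s$ have law $\mu^n$ and be independent of $P$. With probability at least $3/10$ we have $s\in G_1$ and both $P$ and $sP$ meet $E$. On this event $P$ meets $E\cap s^{-1}E\Lambda^2$, by \eqref{Return}. Therefore
\begin{equation}\label{Forward}
\frac3{10}\leq\int_{G_1}\eta_0(E\cap s^{-1}E\Lambda^2)\,d\mu^n(s)\leq\frac1\delta\int_{G_1}m(E\cap s^{-1}E\Lambda^2)\,d\mu^n(s).
\end{equation}
We claim that also
\begin{equation}\label{Backward}
\inf_{n\geq 1}\int_{G_1}m(E\cap s^{-1}E\Lambda^2)\,d\check\mu^n(s)>0.
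\end{equation}
This is clear if $\mu$ is symmetric. Suppose that $G$ is unimodular, so that $G_1=G$. Each point of $G$ lies in at most $M:=|\Lambda^4\cap E^{-1}E|$ of the sets $sE\lambda^{-1}$, $\lambda\in\Lambda^2$. Hence
\[
m(E\cap s^{-1}E\Lambda^2)\leq\sum_{\lambda\in\Lambda^2}m(E\cap s^{-1}E\lambda)=\sum_{\lambda\in\Lambda^2}m(sE\lambda^{-1}\cap E)\leq M\,m(E\cap sE\Lambda^2),
\]
and \eqref{Backward} follows from \eqref{Forward}.

\emph{Step 3: The martingale.} Let $Y_0,t,s_1,s_2,\dots$ be independent, where $Y_0$ is uniformly distributed on $E$, $t$ has law $\theta$, and each $s_i$ has law $\mu$. Put $Y_n:=s_n^{-1}\cdots s_1^{-1}Y_0$. The laws of $Y_n$ and $tY_n$ are absolutely continuous. By \eqref{Harm}, $u_2(Y_n)$ is a non-negative martingale with mean $\eta_2(E)/m(E)$, so it converges almost surely to a finite limit. Hence for every $\eps>0$,
\begin{equation}\label{Flat}
\bP\big(|u_2(tY_n)-u_2(Y_n)|\geq\eps\big)=\sum_{j\geq1}2^{-j}\,\bP\big(|u_2(Y_{n+j})-u_2(Y_n)|\geq\eps\big)\xrightarrow[n\to\infty]{}0.
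\end{equation}

Let $\mathcal A_n$ be the event that $Y_n\in E\Lambda^2$ and $\Delta(Y_n)\leq\Delta(Y_0)$. By \eqref{Backward}, $\inf_n\bP(\mathcal A_n)>0$. On $\mathcal A_n$ write $Y_n=x\lambda$, where $x\in E$ and $\lambda\in\Lambda^2$ are measurable functions of $Y_n$. Then $\Delta(\lambda)\leq C:=\sup_E\Delta/\inf_E\Delta$. By Step 1, the event $\mathcal A_n\cap\{tx\in D\}$ has probability at least $\delta'\,\bP(\mathcal A_n)$. Almost surely on this event, \eqref{Sandwich} holds for $g=x$ and for $g=tx$, so that
\[
\Delta(\lambda)u_2(Y_n)\geq u_0(x)\geq\delta\qquad\text{and}\qquad\Delta(\lambda)u_2(tY_n)\leq u_4(tx)<\delta/2.
\]
Thus $u_2(Y_n)-u_2(tY_n)\geq\delta/(2C)$ with probability bounded away from $0$. This contradicts \eqref{Flat}.
\end{proof}

\subsection{From intensity to covolume}

\begin{theorem}\label{Criterion}
Assume that $\supp\mu$ generates a dense subsemigroup of $G$ and that $\mu$ is symmetric or $G$ is unimodular. If $\Omega_\Lambda\setminus\{\emptyset\}$ carries a $\mu$-stationary probability measure with absolutely continuous intensity, then $\Lambda$ has finite covolume.
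\end{theorem}
\begin{proof}
By \eqref{Diff}, a $10$-packing $B$ contains at most one point of $P\Lambda^4$ for each $P\in\Omega_\Lambda$. So Proposition \ref{Key} gives
\begin{equation}\label{PackBound}
m(B)\leq c^{-1}\eta_4(B)\leq c^{-1}\qquad\text{for every $10$-packing }B.
\end{equation}
Let $V$ be a compact identity neighbourhood which is a $12$-packing. For $\lambda\in\Lambda$ the set $V\lambda$ is a $10$-packing, so $\Delta$ is bounded on $\Lambda$. As $\Lambda$ is symmetric, $|\log\Delta|$ is bounded on $V\Lambda^{10}V^{-1}$. If $\Delta$ were non-trivial, we could thus find $g$ with $g^i\notin V\Lambda^{10}V^{-1}$ for all $i\neq0$. The sets $g^iV$ would be disjoint and their union would be a $10$-packing, contradicting \eqref{PackBound}. Hence $G$ is unimodular.

Cover $G$ by left translates $V_1,V_2,\dots$ of $V$. Put $B_0:=\emptyset$ and $B_i:=B_{i-1}\cup(V_i\setminus B_{i-1}\Lambda^{10})$. Then $B:=\bigcup_iB_i$ is a $10$-packing with $B\Lambda^{10}=G$. Choosing a finite set $F$ with $\Lambda^{10}\subset\Lambda F$, we obtain $G=\Lambda FB^{-1}$ and $m(FB^{-1})\leq|F|/c$.
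\end{proof}

\begin{proof}[Proof of the equivalence of (i)--(v) in the Covolume Theorem]
By Proposition \ref{Easy}, (i) implies (ii) and (v). Clearly (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). For admissible $\mu$ the intensity of a stationary measure is absolutely continuous, so each of (iv) and (v) implies (i) by Theorem \ref{Criterion}.
\end{proof}

\section{Proof of Borel density}\label{SecMain}

\subsection{General setting}
Let $G={\bf G}(k)$, $\Lambda$ and $\mu$ be as in the Main Theorem. By \cite[Thm.~3.3]{BHS} there are a Zariski closed subgroup $H<G$, an element $g\in G$ and a finite set $F\subset G$ such that the Zariski closure of $\Lambda$ satisfies
\begin{equation}\label{LambdaH}
gH\subset\overline\Lambda^Z\subset FH\cap HF.
\end{equation}
Passing to the Zariski identity component, we may assume that $H$ is irreducible. Our goal is to prove that $H=G$. We use the classical density theorems in the following form; see \cite[Ch.~II, \S4]{Margulis} and \cite[Thms.~1.1 and 3.6]{Shalom}.

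\begin{theorem}[Borel, Wang; Dani, Shalom]\label{Classical}
Assume \eqref{star}. If $H<G$ is Zariski closed and $G/H$ carries a $G$-invariant probability measure, then $H=G$.
\end{theorem}

\subsection{The admissible case}
In case (a), $\Lambda$ satisfies (iv) or (v) of the Covolume Theorem, so it has finite covolume. By \eqref{LambdaH} and Proposition \ref{Easy}(iii), $G/H$ carries an invariant probability measure. Hence $H=G$ by Theorem \ref{Classical}, and case (a) is proved.

\subsection{The singular case: random walks on real semisimple groups}
For the rest of this section we are in case (b). We regard $G$ as an algebraic subgroup of $\GL_d(\bR)$. By Lemma \ref{Intersect} and Corollary \ref{Transfer}, $\Lambda^2\cap H$ is a $\mu$-recurrent approximate subgroup commensurable with $\Lambda$. It is Zariski dense in $H$, by \eqref{LambdaH} and irreducibility. So we may assume that
\[
\Lambda\text{ is a Zariski dense subset of }H.
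\]

Let $G^\circ$ be the identity component of the Lie group $G$; it has finite index. Let $s_1,s_2,\dots$ be independent with law $\mu$, let $T\geq1$ be minimal with $s_1\cdots s_T\in G^\circ$, and let $\mu_0$ be the law of $s_1\cdots s_T$. Since $T$ is integrable, $\mu_0$ has finite first moment by Wald's identity. By optional stopping, every $\mu$-stationary probability measure is $\mu_0$-stationary. If $S$ is the closed semigroup generated by $\supp\mu$, then the one generated by $\supp\mu_0$ is $S\cap G^\circ$. Finitely many translates of it cover $S$, so it is again Zariski dense. We quote three results about $\mu_0$.

\begin{enumerate}
\item[(R1)] \emph{If $W$ is a finite-dimensional real representation of $G^\circ$, then every ergodic $\mu_0$-stationary probability measure on the projective space of $W$ is supported on a compact $G^\circ$-orbit} \cite[Sec.~1.3]{BQ1}.
\item[(R2)] \emph{Let $Z_n=s_n\cdots s_1$ be the $\mu_0$-random walk, $\kappa$ the Cartan projection and $\sigma$ the Iwasawa cocycle of $G^\circ$. There is a vector in the open Weyl chamber to which $\kappa(Z_n)/n$ and $\sigma(Z_n,\xi)/n$ converge almost surely, for every point $\xi$ of the flag variety} \cite[Thm.~10.9]{BQ2}.
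\item[(R3)] \emph{If $G'$ is a real Lie group containing $G^\circ$ and $\Gamma'<G'$ is any discrete subgroup, then every $\mu_0$-stationary probability measure on $G'/\Gamma'$ is invariant under $\supp\mu_0$.} This is due to Eskin and Lindenstrauss \cite{EL}. We use it in the form of \cite[Thm.~1.1]{PSS}, combined with ergodic decomposition. As explained there, a Zariski dense measure with finite first moment is $G^\circ$-expanding.
\end{enumerate}

By Corollary \ref{Transfer}, $G/H$ carries a $\mu_0$-stationary probability measure. By Chevalley's theorem $G/H$ is a $G$-orbit in a projective space, so it is compact by (R1). A cocompact algebraic subgroup contains a maximal connected split solvable subgroup \cite[Prop.~9.3]{BT}. Hence the Lie algebra $\fg$ of $G$ has an Iwasawa decomposition $\fg=\mathfrak k\oplus\fa\oplus\fn$ such that the Lie algebra of $H$ satisfies
\begin{equation}\label{AN}
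\fa\oplus\fn\subset\fh.
\end{equation}
Let $\vartheta$ be the corresponding Cartan involution, $\|\cdot\|$ the associated Euclidean norm on $\fg$, and $\fg=\fg_0\oplus\bigoplus_\alpha\fg_\alpha$ the restricted root space decomposition.

\begin{lemma}\label{Expand}
For every $g\in G$, almost surely $\min\{\|\Ad(Z_ng)Y\|\mid Y\in\fn,\ \|Y\|=1\}\to\infty$.
\end{lemma}
\begin{proof}
The subalgebra $\Ad(g)\fn$ is the nilradical attached to some point $\xi$ of the flag variety. Let $2\rho$ be the sum of the positive roots, with multiplicities. The product of the singular values of $\Ad(Z_n)|_{\Ad(g)\fn}$ is $e^{2\rho(\sigma(Z_n,\xi))}$. In decreasing order, these singular values are bounded by the $\dim\fn$ largest singular values of $\Ad(Z_n)$, which are the numbers $e^{\alpha(\kappa(Z_n))}$ with $\alpha>0$. So the logarithm of the smallest one is at least
\[
2\rho\big(\sigma(Z_n,\xi)-\kappa(Z_n)\big)+\min_{\alpha>0}\alpha(\kappa(Z_n)).
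\]
This tends to infinity by (R2).
\end{proof}

\subsection{Abelian normal subgroups}

\begin{lemma}\label{NoAbelian}
Let $\Gamma<\langle\Lambda\rangle$ be Zariski dense in $H$. Then every abelian normal subgroup $D$ of $\Gamma$ is finite.
\end{lemma}
\begin{proof}
The Zariski closure of $D$ is an abelian normal subgroup of $H$ with finitely many connected components. Its Lie algebra $\fz$ is an $\Ad(H)$-invariant abelian ideal of $\fh$, and its identity component is $\exp\fz$. It suffices to show that $\langle\Lambda\rangle\cap\exp\fz=\{e\}$.

We first check that $\fz\subset\fn$. By \eqref{AN}, $\fz$ is the sum of its intersections with $\fg_0$ and the $\fg_\alpha$. Let $X\in\fz\cap\fg_0$. Then $\ad X$ is semisimple and $(\ad X)^2\fn\subset[X,\fz]=0$, so $X$ centralizes $\fn$. It also centralizes $\vartheta\fn$, which is dual to $\fn$ under the Killing form. Since $G$ has no compact factors, $\fn$ and $\vartheta\fn$ generate $\fg$, and so $X=0$. If $\alpha>0$ and $0\neq Y\in\fz\cap\fg_{-\alpha}$, then $\vartheta Y\in\fn\subset\fh$, and $[Y,\vartheta Y]$ is a non-zero element of $\fz\cap\fa$. We have just excluded this, so $\fz\subset\fn$.

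Now suppose that $0\neq X\in\fz$ and $\exp X\in\Lambda^r$. For $\lambda\in\Lambda^2$ we have $\Ad(\lambda)X\in\fn$ and $\exp(\Ad(\lambda)X)\in\Lambda^{r+4}\setminus\{e\}$. By discreteness, $\|\Ad(\lambda)X\|\geq c$ for a constant $c>0$. Define a Borel function on $\Omega_\Lambda\setminus\{\emptyset\}$ by
\[
\ell(P):=\inf_{p\in P}\|\Ad(p)X\|<\infty.
\]
If $p_0\in P$, then $P\subset p_0\Lambda^2$ by \eqref{Diff}. Hence
\[
\ell(Z_nP)\geq c\,\min\{\|\Ad(Z_np_0)Y\|\mid Y\in\fn,\ \|Y\|=1\},
\]
and by Lemma \ref{Expand} this tends to infinity almost surely, for every $P$. But if $P$ has a stationary law and is independent of the walk, then the law of $\ell(Z_nP)$ does not depend on $n$. This is a contradiction.
\end{proof}

\subsection{A discrete model}
We use Hrushovski's quasi-model theorem \cite[\S\S4--5]{Hr}, in the form given in \cite[Thm.~2.7 and Lemma 2.8]{M1}.

\begin{theorem}[Hrushovski]\label{Quasi}
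For every approximate subgroup $\Lambda$ there exist a finite index subgroup $\Gamma_0<\langle\Lambda\rangle$, a locally compact group $E$, a closed normal subgroup $A\cong\bR^N$ of $E$ with a conjugation invariant Euclidean norm, and a map $f:\Gamma_0\to E$ with the following properties. Here $A_r$ denotes the closed ball of radius $r$ in $A$.
\begin{enumerate}[(i)]
\item $f(\gamma\gamma')\in A_1f(\gamma)f(\gamma')$ for all $\gamma,\gamma'\in\Gamma_0$.
\item $f^{-1}(WA_1)$ is commensurable with $\Lambda$ for every compact identity neighbourhood $W\subset E$.
\end{enumerate}
\end{theorem}

The balls $A_r$ are invariant under conjugation. Property (i) gives $f(e)\in A_1$ and $f(\gamma^{-1})\in A_2f(\gamma)^{-1}$, and it shows that $f$ becomes a homomorphism modulo $A$. We show that dividing by $A$ does not destroy discreteness. Statements of this kind were obtained in \cite{Hr} for strictly dense approximate subgroups of semisimple groups, and in \cite{M1} for approximate lattices. Neither hypothesis is available here. We use instead the Bieberbach-type argument which Breuillard and Green \cite{BGr} applied to finite approximate subgroups of unitary groups.

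\begin{proposition}\label{Model}
There exist a subgroup $\Gamma<\langle\Lambda\rangle$, a connected Lie group $J$ and a homomorphism $\tau:\Gamma\to J$ such that:
\begin{enumerate}[(i)]
\item $\Lambda$ is covered by finitely many left cosets of $\Gamma$, and $\tau(\Lambda^2\cap\Gamma)$ is relatively compact;
\item the graph $\widetilde\Gamma=\{\widetilde\gamma:=(\gamma,\tau(\gamma))\mid\gamma\in\Gamma\}$ is discrete in $G\times J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply the Gleason--Yamabe theorem to $E/A$. It yields an open subgroup $E_1<E$ containing $A$ and a quotient homomorphism $q:E_1\to J$ onto a connected Lie group whose kernel contains $A$ cocompactly. Then $\Gamma:=f^{-1}(E_1)$ is a subgroup and $\tau:=q\circ f$ is a homomorphism on $\Gamma$. Let $W_0\subset E_1$ be a compact identity neighbourhood and $\Theta:=f^{-1}(W_0A_1)\subset\Gamma$. Then $\Lambda^2\subset F_0\Theta$ for a finite set $F_0$, and hence $\Lambda^2\cap\Gamma\subset(F_0\cap\Gamma)\Theta$. Since $\tau(\Theta)\subset q(W_0)$, this proves (i). As $H$ is irreducible, it follows that $\Gamma$ is Zariski dense in $H$.

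Suppose that (ii) fails. Then the identity component $L$ of the closure of $\widetilde\Gamma$ is a non-trivial connected Lie group, and $\widetilde\Gamma\cap L$ is dense in $L$. The subgroup $\Gamma_1:=\{\gamma\in\Gamma\mid\widetilde\gamma\in L\}$ is normal in $\Gamma$. We show that its centre is infinite, which contradicts Lemma \ref{NoAbelian}.

Let $O\subset L$ be a compact symmetric identity neighbourhood such that $\|g-1\|\leq1/10$ in the operator norm for all $g\in\pr_G(O^3)$. Put $\Xi:=\{\gamma\in\Gamma\mid\widetilde\gamma\in O\}$. Since $\tau(\Xi)$ is relatively compact, $f(\Xi)\subset WA$ for some compact symmetric identity neighbourhood $W\subset E_1$. The sets
\[
\Xi_r:=\Xi\cap f^{-1}(WA_r)\qquad(r\geq6)
\]
increase to $\Xi$. They are finite, since they are relatively compact in $G$ and covered by finitely many translates of $\Lambda$. The set $\Xi\setminus\{e\}$ accumulates at $e$. For large $r$ we may thus choose $a_r\in\Xi_r\setminus\{e\}$ with $\|a_r-1\|$ minimal, and $a_r\to e$ as $r\to\infty$. It suffices to show that $a_r$ commutes with $\pr_G(L)$ for all large $r$.

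\emph{Step 1: The set $B_r:=\{\gamma a_r\gamma^{-1}\mid\gamma\in\Xi_r\}$ has at most $C$ elements, with $C$ independent of $r$.} For $b\in B_r$ we have $\widetilde b\in O^3$ and $f(b)\in W^3A_{3r+4}\subset W^3A_{4r}$. Choose identity neighbourhoods $O'\subset L$ and $W'\subset E_1$ with $O'^{-1}O'\subset O$ and $W'^{-1}W'\subset W$. The ball $A_{4r}$ is covered by a number of translates of $A_{r/4}$ which depends only on $N$. Hence $O^3\times W^3A_{4r}$ is covered by $C$ left translates of $O'\times W'A_{r/4}$, with $C$ independent of $r$.

Let $b,b'\in B_r$ be such that $(\widetilde b,f(b))$ and $(\widetilde{b'},f(b'))$ lie in the same translate. Then $b^{-1}b'\in\Xi$ and
\[
f(b^{-1}b')\in A_3f(b)^{-1}f(b')\subset WA_{r/2+3}\subset WA_r,
\]
so $b^{-1}b'\in\Xi_r$. On the other hand, the identity
\[
\gamma a_r\gamma^{-1}-a_r=\big((\gamma-1)(a_r-1)-(a_r-1)(\gamma-1)\big)\gamma^{-1}
\]
shows that $b$ and $b'$ are within distance $\frac14\|a_r-1\|$ of $a_r$. Thus $\|b^{-1}b'-1\|\leq\frac{11}{20}\|a_r-1\|$, and $b=b'$ by minimality.

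\emph{Step 2: Conclusion.} Let $\mathcal P$ be the space of functions on $L$ which are polynomials of degree at most $C$ in the matrix entries of the $G$-coordinate. These functions are analytic and $\widetilde\Xi$ is dense in the interior of $O$, so only the zero function in $\mathcal P$ vanishes on $\widetilde\Xi$. As $\mathcal P$ is finite-dimensional, the same holds for $\widetilde\Xi_r$ once $r$ is large.

Fix such an $r$ and suppose that $a_r$ does not commute with $\pr_G(L)$. For $b\in B_r$ the map $g\mapsto ga_r-bg$ is then not identically zero on $\pr_G(L)$, because vanishing at $e$ forces $b=a_r$. For each $b$ select a matrix entry of this map which is not identically zero. Since $L$ is connected, the product of these entries is a non-zero element of $\mathcal P$. It vanishes on $\widetilde\Xi_r$ by definition of $B_r$, which is a contradiction.
\end{proof}

\subsection{Conclusion of the singular case}
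Let $\Gamma$, $J$ and $\tau$ be as in Proposition \ref{Model}. By Lemma \ref{Intersect} and Corollary \ref{Transfer}, $\Lambda':=\Lambda^2\cap\Gamma$ is a $\mu$-recurrent approximate subgroup commensurable with $\Lambda$. Choose a compact set $Q\subset J$ containing $\tau(\Lambda')$, and put $X:=(G\times J)/\widetilde\Gamma$. We regard $x\in X$ as a subset of $G\times J$ and set
\[
M(x):=\pr_G\big(x\cap(G\times Q)\big),\qquad Y:=\big\{(P,x)\in(\Omega_{\Lambda'}\setminus\{\emptyset\})\times X\mid P\subset M(x)\big\}.
\]
The set $Y$ is $G$-invariant, and it is closed because $Q$ is compact. The map $g\mapsto(g\Lambda',(g,e)\widetilde\Gamma)$ from $G$ to $Y$ is equivariant. For compact $K\subset G$ it sends $K\Lambda'$ into a compact set, since $(g\lambda,e)\widetilde\Gamma=(g,\tau(\lambda)^{-1})\widetilde\Gamma$ for $\lambda\in\Lambda'$. By Lemma \ref{Tight} and averaging, $Y$ carries a $\mu$-stationary probability measure. This plays the role of the hull joinings of \cite{BHS}. Let $\nu$ and $\omega$ be its marginals on $\Omega_{\Lambda'}$ and $X$. By (R3), $\omega$ is invariant under the closed group $\Sigma$ generated by $\supp\mu_0$.

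\begin{proof}[Proof of the Main Theorem in case (b)]
Since $\Gamma\subset H$, we have an equivariant map $X\to G/H$, $(g,j)\widetilde\Gamma\mapsto gH$. The image of $\omega$ is a $\Sigma$-invariant probability measure on $G/H$. The stabilizer of a probability measure on a real projective space is Zariski closed \cite[Thm.~3.2.4]{Zimmer}, and $G/H$ embeds equivariantly into such a space. As $\Sigma$ is Zariski dense, the image of $\omega$ is $G$-invariant. Hence $H=G$ by Theorem \ref{Classical}.
\end{proof}

\begin{proof}[End of the proof of the Covolume Theorem]
Clearly (ii) implies (vi). If $\mu$ is as in (vi), then we are in case (b) and $\Sigma=G^\circ$. So $B\mapsto\int|M(x)\cap B|\,d\omega(x)$ is a left $G^\circ$-invariant measure on $G$. It is a Radon measure because $|M(x)\cap K|\leq|\widetilde\Gamma\cap(K^{-1}K\times Q^{-1}Q)|$, and it is therefore absolutely continuous. It dominates the intensity of $\nu$. By Theorem \ref{Criterion}, $\Lambda'$ has finite covolume, and hence so does $\Lambda$.
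\end{proof}

\section{Necessity of the hypotheses}\label{SecExamples}

\subsection{Non-symmetric measures}

\begin{example}[cf.\ {\cite[Sec.~5.4]{BH}}]\label{ExAffine}
Let $G$ be the group of maps $x\mapsto ax+b$ of $\bR$ and let $\Lambda:=\{x\mapsto2^nx\mid n\in\bZ\}$, which is not Zariski dense. Let $\mu$ be admissible and compactly supported, with $\int\log|a|\,d\mu<0$. For independent $s_i$ of law $\mu$, the points $s_1\cdots s_n(0)$ converge almost surely. The map $G/\Lambda\to\bR$, $g\Lambda\mapsto g(0)$, is proper. Hence $\Lambda$ is $\mu$-recurrent by Lemma \ref{Tight}.
\end{example}

\subsection{Singular measures without moments}
We now prove Theorem \ref{Counter}. Let $G=\SL_2(\bR)\times\SL_2(\bR)$ and $H=\SL_2(\bR)\times B$, where $B$ is the stabilizer of $\infty\in\bR\cup\{\infty\}$. We write elements of $G$ as $g=(g',g'')$.

\begin{lemma}\label{Construction}
There exist non-empty finite symmetric sets $S_0,S_1,\ldots\subset G$, compact identity neighbourhoods $U_1\supset U_2\supset\cdots$ and a discrete subgroup $\Gamma<H$ such that $S_0$ generates a dense subgroup of $G$ and
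\begin{equation}\label{Reset}
swU_{k+1}\Gamma\subset U_k\Gamma\qquad\text{for all }k\geq1,\ s\in S_k,\ w\in W_k.
\end{equation}
Here $W_k\ni e$ is the set of products of at most $(k+1)^2$ elements of $S_0\cup\dots\cup S_{k-1}$.
\end{lemma}
\begin{proof}
Call a finite family in $\SL_2(\bR)$ \emph{generic} if the entries $g_{11},g_{12},g_{21}$ of its members are jointly algebraically independent over $\mathbb Q$. A generic family is a basis of a free group, since any relation would hold identically on $\SL_2$. It can be enlarged to a generic family by a tuple from any given non-empty open subset of a power of $\SL_2(\bR)$.

Fix a compact disc $O$ in the hyperbolic plane $\mathbb H^2$. Call a torsion-free subgroup $\Phi<\SL_2(\bR)$ \emph{good} if the sets $\varphi O$, $\varphi\in\Phi$, are pairwise disjoint and the limit set of $\Phi$ is not all of $\partial\mathbb H^2$. The complement $R$ of the limit set is then open and dense in $\partial\mathbb H^2$, and $\Phi$ acts freely and properly discontinuously on $\mathbb H^2\cup R$.

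Elements of $G$ close to $e$ whose logarithms generate the Lie algebra generate a dense subgroup \cite[Thm.~2.1]{BGe}. Choose finitely many such elements with generic first coordinates, and let $S_0$ consist of them and their inverses. Put $\Gamma_0:=\{e\}$ and let $U_1=U_1'\times U_1''$ be a compact identity neighbourhood.

Suppose that we have constructed $S_j=\{s_j^{\pm1}\}$ for $1\leq j<k$, a neighbourhood $U_k=U_k'\times U_k''$, and finitely many generators of a group $\Gamma_{k-1}<H$. Suppose that the first coordinates of all elements chosen so far (without inverses) form a generic family, and that the first projection $\Phi$ of $\Gamma_{k-1}$ is good. Put $I:=\{\pm1\}\times W_k$.

\emph{First coordinates.} For $v\neq w$ in $W_k$ and $\varphi\in\Phi$, freeness shows that $w'\varphi v'^{-1}\neq\pm1$. So this element has at most two fixed points in $\partial\mathbb H^2$. Avoiding a countable set and a nowhere dense set at each choice, we find $\zeta_1,\zeta_{-1}\in\partial\mathbb H^2$, then elements $u_i$ in the interior of $U_k'$, and finally a point $x_0$, such that the points
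\[
x_i^-:=w'^{-1}\zeta_{-\eps},\qquad x_i^+:=u_i^{-1}\zeta_\eps\qquad(i=(\eps,w)\in I)
\]
and $x_0$ lie in $R$ and in pairwise distinct $\Phi$-orbits. Choose open neighbourhoods $D_i^\pm$ and $D_0$ of these points in $\overline{\mathbb H^2}$ such that all the sets $\varphi D_i^\pm$, $\varphi D_0$, $\varphi O$ with $\varphi\in\Phi$ are pairwise disjoint.

Let $h$ be a high power of a hyperbolic element with attracting point $\zeta_1$ and repelling point $\zeta_{-1}$. For $i=(\eps,w)$ put $g_i:=u_i^{-1}h^\eps w'$. Then
\begin{equation}\label{PingPong}
g_i\big(\overline{\mathbb H^2}\setminus D_i^-\big)\subset D_i^+\qquad\text{and}\qquad h^\eps w'g_i^{-1}\in\operatorname{int}U_k'.
\end{equation}
These conditions are open in $(h,(g_i)_{i\in I})$. After a perturbation we may thus assume that $h$ and the $g_i$ enlarge our family to a generic family.

By \eqref{PingPong}, also $g_i^{-1}$ maps the complement of $D_i^+$ into $D_i^-$. By induction on $r\geq1$, a reduced word $\varphi_0g_{i_1}^{\pm1}\varphi_1\cdots g_{i_r}^{\pm1}\varphi_r$ with $\varphi_j\in\Phi$ maps $O\cup D_0$ into $\varphi_0D_{i_1}^\pm$. Hence the translates of $O\cup D_0$ under the group generated by $\Phi$ and the $g_i$ are pairwise disjoint, and this group is good.

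\emph{Second coordinates.} Take a hyperbolic element whose two fixed points lie in the open set $(\operatorname{int}U_k'')\infty$ and differ from all $w''\infty$, $w\in W_k$. A high power $l$ of it satisfies $l^{\pm1}w''\infty\in(\operatorname{int}U_k'')\infty$ for all $w\in W_k$. So for $i=(\eps,w)\in I$ there is $b_i\in B$ with $l^\eps w''b_i^{-1}\in\operatorname{int}U_k''$.

Put $s_k:=(h,l)$, and let $\Gamma_k$ be generated by $\Gamma_{k-1}$ and the elements $\gamma_i:=(g_i,b_i)\in H$. Then $s_k^\eps w\in(\operatorname{int}U_k)\gamma_i$ for $i=(\eps,w)$. Hence $s_k^\eps wU_{k+1}\subset U_k\gamma_i$ for all $i\in I$, if $U_{k+1}=U_{k+1}'\times U_{k+1}''\subset U_k$ is small enough. This completes the induction.

The group $\Gamma:=\bigcup_k\Gamma_k$ satisfies \eqref{Reset}. The first projection is injective on $\Gamma$ by freeness, and its image moves $O$ to pairwise disjoint discs. So $\Gamma$ is discrete.
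\end{proof}

The last step uses the record times of a heavy-tailed walk, an idea we take from \cite{FHTV}.

\begin{proof}[Proof of Theorem \ref{Counter}]
Let $\Gamma$ and $S_k$ be as in Lemma \ref{Construction}. Since $\Gamma<H$, it is not Zariski dense. Let $\mu$ be the law of the following random element: choose a \emph{level} $k\geq0$ with probability $\frac1{k+1}-\frac1{k+2}$, and then a uniform element of $S_k$. Then $\mu$ is symmetric and its support generates a dense subgroup.

Let $g_1,g_2,\dots$ be independent samples with levels $\ell_1,\ell_2,\dots$. Let $T_k<T_k'$ be the first two indices $i$ with $\ell_i\geq k$. Call $k\geq1$ \emph{bad} if $\ell_{T_k}=k$ and, in addition, $\ell_{T_k'}=k$ or $T_k'-T_k>(k+1)^2$. Then
\[
\bP(k\text{ is bad})\leq\frac1{k+2}\Big(\frac1{k+2}+e^{-(k+1)}\Big),
\]
which is summable. Given $\eps>0$, choose $k_0\geq 1$ such that with probability at least $1-\eps$ no $k\geq k_0$ is bad.

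On this event put $i_1:=T_{k_0}$, and inductively $k_j:=\ell_{i_j}$ and $i_{j+1}:=T'_{k_j}$. Then $i_j=T_{k_j}$, the levels $k_j$ are strictly increasing, and $i_{j+1}-i_j\leq(k_j+1)^2$. For every $n\geq i_1$ we can therefore write
\[
g_1\cdots g_n=g_1\cdots g_{i_1-1}\,(g_{i_1}w_1)\cdots(g_{i_r}w_r)\qquad\text{with }g_{i_j}\in S_{k_j},\ w_j\in W_{k_j}.
\]
Applying \eqref{Reset} from right to left, and using $U_{k_{j+1}}\subset U_{k_j+1}$, we get $(g_{i_1}w_1)\cdots(g_{i_r}w_r)\in U_1\Gamma$. Thus for all $n\geq1$,
\[
g_1\cdots g_n\in\{g_1\cdots g_i\mid0\leq i<T_{k_0}\}\,U_1\Gamma.
\]
The random finite set in braces lies in a fixed compact set $K$ with probability at least $1-\eps$. Hence $\mu^n(KU_1\Gamma)\geq1-2\eps$ for all $n$, and $\Gamma$ is $\mu$-recurrent by Lemma \ref{Tight}.
\end{proof}

We do not know the weakest moment condition under which case (b) holds, nor whether it has an analogue over non-archimedean fields.

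\end{document}
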